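\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\then}{\mathbin{;}}

\title{On the information carried by programs:\\ a short proof of the Hoyrup--Rojas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

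\begin{document}
\maketitle

\begin{abstract}
A computable object can be given to a machine as a program, or as an infinite description together with an upper bound on its Kolmogorov complexity. Hoyrup and Rojas proved that, on any effective topological space, the same properties are semidecidable in both cases. We prove this in a few lines. The algorithm is one explicit formula, and its correctness uses only sequential composition of programs and the unsolvability of the halting problem. We also give short proofs of their theorems for functions, $n$-c.e.\ sets and $\Sigma^0_2$ sets, the last one without their hypothesis on the space.
\end{abstract}

\section{Introduction}

There are two classical ways of handing an infinite object to a Turing machine. In the \defin{Type-2 model} the machine reads an infinite description of the object. In the \defin{Markov model} it receives a program that prints such a description. The two models have the same semidecidable properties of partial computable functions, by the Rice--Shapiro theorem \cite{Rice53,Shapiro56}, and the same decidable properties of total ones \cite{KLS57,Ceitin62}. However, Friedberg \cite{Friedberg58} found a property of total computable functions that is semidecidable only in the Markov model.

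Hoyrup and Rojas \cite{HR} explained the gap with a third model, the \defin{K-model}. Here the machine receives a description of $x$ and a number $k$ such that some program for $x$ has length at most $k$. Their main result is the following.

\bigskip
\noindent\textbf{Theorem A} (Hoyrup--Rojas). \emph{Over effective topological spaces, the Markov model and the K-model have the same semidecidable sets, the same computable functions and the same $n$-c.e.\ sets.}
\bigskip

They also obtain the equivalence for $\Sigma^0_2$ sets, when the domain of the standard representation is $\Pi^0_2$. The heart of the theorem is the statement about semidecidability, and the difficulty is that a program for $x$ cannot in general be computed from the data of the K-model. This raises a question:

\begin{center}
\emph{Which programs should one submit to a Markov machine, if one has no program for $x$?}
\end{center}

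Our answer is to submit the programs $c\then b$, meaning ``run $c$, then run $b$''. Suppose that a Markov machine semidecides $A$. We show that
\begin{quote}
\emph{$x\in A$ if and only if every program $b$ of length at most $k$ has a halting program $c$, printing only true statements about $x$, such that the machine accepts $c\then b$.}
\end{quote}
This condition is visibly semidecidable in the K-model, and the proof of the equivalence is two short paragraphs (Theorem \ref{thm_main}).

The proof in \cite[Lemma 3.1]{HR}, the only one we know for general spaces, goes as follows. The Recursion Theorem provides indices $e(a,b)$ that enumerate $W_a$ until they are themselves accepted, and then enumerate $W_b$. For each $a$, the acceptance times of finitely many $e(a,b)$ determine a stage $t$, and $W_a[t]$ determines a neighborhood. The verification then compares the switching stages with $t$. In our proof, one halting program $c$ takes over the roles of the index $a$, the stage $t$ and the fixed point. Table \ref{table} shows the effect.

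\begin{table}[ht]
\caption{The two proofs for semidecidable sets.}\label{table}
\begin{center}
\begin{tabular}{|l|l|l|}\hline
 & Hoyrup--Rojas & This paper\\ \hline
Programs submitted & fixed points built from the machine & $c\then b$, for every machine\\ \hline
Neighborhoods & $W_a[t]$, $t$ a maximum of acceptance times & the output of $c$\\ \hline
Use of the machine & its code and its running times & the set it accepts\\ \hline
Tool & Recursion Theorem with parameters & halting problem\\ \hline
\end{tabular}
\end{center}
\end{table}

Several ideas in the proof are not ours. Switching from one program to another, and running over all short programs $b$, both come from \cite{HR}. Interrupting an enumeration when a given machine halts is the textbook argument for the Rice--Shapiro theorem; see \cite{Bauer23} for a modern account of such waiting arguments. We also recall, without having been able to check it, that the published versions of \cite{HR} use the halting problem in place of the Recursion Theorem to treat oracles that do not compute $\emptyset'$. We claim no priority for that substitution. By itself it only adds a third parameter to $e(a,b)$, and keeps the stages. Our contribution is the formula above, from which the indexed family and the stages have disappeared. Finally, Hoyrup \cite[Proposition 2.4]{Hoyrup15} has a very short proof for effectively enumerated classes of total functions. It relies on every wrong program being eventually refuted, which fails for general programs.

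Section \ref{sec_background} fixes the definitions. Section \ref{sec_main} proves all parts of Theorem A and the $\Sigma^0_2$ statement. Section \ref{sec_oracle} shows that the appeal to the halting problem is necessary, and Section \ref{sec_future} mentions two remaining questions. No result of \cite{HR} is used.

\section{Background}\label{sec_background}

\subsection{Programs}

A \defin{program} is the binary code of a machine that takes no input, prints natural numbers as it runs, and may or may not halt. We write $|p|$ for the length of $p$ and $\out(p)$ for the set of numbers it prints. The program $c\then b$ runs $c$ and, if $c$ halts, runs $b$. It is computable from $c$ and $b$, and
\[
\out(c\then b)=\begin{cases}\out(c)\cup\out(b)&\text{if $c$ halts,}\\ \out(c)&\text{otherwise.}\end{cases}
\]
With $(\varphi_n)$ the usual numbering of the partial computable functions, the set $\{n:\varphi_n(n)\text{ diverges}\}$ is not c.e.

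\subsection{Effective topological spaces}

Let $\X$ be a $T_0$ space with a numbered basis $(\B_i)_{i\in\N}$. A set is \defin{effectively open} if it equals $\bigcup_{i\in W}\B_i$ for a c.e.\ set $W$. The space is an \defin{effective topological space} if the sets $\B_i\cap\B_j$ are effectively open, uniformly in $i,j$. A point $x$ is determined by
\[
N(x)=\{i:x\in\B_i\}.
\]

\begin{definition}
A \defin{Type-2 name} of $x$ is a function $f:\N\to\N$ with range $N(x)$. A \defin{Markov name} of $x$, or \defin{program for $x$}, is a program $p$ with $\out(p)=N(x)$. The points that have a program form the set $X_c$. For $x\in X_c$, the \defin{Kolmogorov complexity} $K(x)$ is the least length of a program for $x$. A \defin{K-name} of $x$ is a pair $(k,f)$, where $k\geq K(x)$ and $f$ is a Type-2 name of $x$.
\end{definition}

\begin{remark}
In \cite{HR} a Markov name is an index of a Type-2 name, or a c.e.\ index of $N(x)$. Such indices and our programs translate into each other by total computable maps. Bounds on complexity translate too, by applying these maps to the finitely many codes below the bound. So the choice of convention affects none of the statements below.
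\end{remark}

Let R be Markov or K. A set $A\subseteq X_c$ is \defin{R-semidecidable} if some machine, given any R-name of any $x\in X_c$, halts exactly when $x\in A$. A function $F:X_c\to Y_c$ is \defin{R-computable} if some machine turns every R-name of $x$ into an R-name of $F(x)$.

A set $I$ of programs \defin{describes} $A$ if $p\in I\iff x\in A$ whenever $p$ is a program for a point $x$. Nothing is required of the other programs. Thus $A$ is Markov-semidecidable exactly when a c.e.\ set describes it.

From a program $p$ for $x$ one computes a K-name $(|p|,f)$ of $x$, where $f$ lists $\out(p)$ with repetitions. Hence K-semidecidable sets are Markov-semidecidable, uniformly.

\section{Main results}\label{sec_main}

Throughout, $\X$ is an effective topological space. Here is the idea. Given a K-name $(k,f)$, we know that one of the programs of length at most $k$ is a program for $x$. It would be safe to accept once the Markov machine has accepted all of them, but the wrong ones may never be accepted. So we allow each of them to be preceded by a halting program that prints part of $N(x)$. This is still safe, since a program for $x$ remains a program for $x$. It also suffices, since the machine cannot tell whether the first program will ever hand over to the second.

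\subsection{Semidecidable sets and computable functions}

\begin{theorem}\label{thm_main}
Let $I$ be a c.e.\ set describing $A\subseteq X_c$, let $x\in X_c$ and let $k\geq K(x)$. Then $x\in A$ if and only if
\begin{equation}\label{test}\tag{$*$}
\text{for each $b$ with $|b|\leq k$ there is a halting $c$ with }\out(c)\subseteq N(x)\text{ and }c\then b\in I.
\end{equation}
Consequently, a subset of $X_c$ is Markov-semidecidable if and only if it is K-semidecidable, and the equivalence is uniform.
\end{theorem}

\begin{proof}
Assume \eqref{test}, and apply it to a shortest program $b$ for $x$. Then $c\then b$ is a program for $x$ that lies in $I$, so $x\in A$.

Assume $x\in A$. Let $a$ be a program for $x$ and let $b$ be any program. Let $c_n$ run $a$ alongside the computation $\varphi_n(n)$, and halt when, and only when, that computation halts. If $\varphi_n(n)$ diverges, then $c_n\then b$ is a program for $x$, so it lies in $I$. As divergence is not c.e., the c.e.\ set $\{n:c_n\then b\in I\}$ must also contain an $n$ for which $\varphi_n(n)$ halts. Take $c=c_n$.

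Finally, \eqref{test} is semidecidable from a K-name $(k,f)$ and an enumeration of $I$. For each of the finitely many $b$, search for a $c$ that halts, whose finitely many outputs appear in $f$, and such that $c\then b$ appears in $I$. The converse implication was noted in Section \ref{sec_background}.
\end{proof}

\begin{remark}
For any c.e.\ set $I$, the points satisfying \eqref{test} form the uniformly effectively open sets
\[
\U_k=\bigcap_{|b|\leq k}\ \bigcup_{\substack{c\text{ halts}\\ c\then b\in I}}\ \bigcap_{i\in\out(c)}\B_i .
\]
The two halves of the proof show that $x\notin\U_k$ if $k\geq K(x)$ and no program for $x$ is in $I$, and that $x\in\U_k$ for all $k$ if every program for $x\in X_c$ is in $I$. This is the sharper form stated in \cite[Lemma 3.1]{HR}.
\end{remark}

Applying the theorem to a set and its complement gives the equivalence for decidable sets. Functions are handled as follows.

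\begin{corollary}
Let $\X,\Y$ be effective topological spaces. A function $F:X_c\to Y_c$ is Markov-computable if and only if it is K-computable, and the equivalence is uniform.
\end{corollary}

\begin{proof}
Let a machine Markov-compute $F$, and let $g(p)$ be the program that runs this machine on $p$ and executes the result. The function $g$ is total and computable. Let $(k,f)$ be a K-name of $x$. Then $\max_{|b|\leq k}|g(b)|$ bounds $K(F(x))$. The c.e.\ set $\{p:j\in\out(g(p))\}$ describes the preimage of the $j$-th basic open set of $\Y$, so Theorem \ref{thm_main}, applied to all $j$ in parallel, lets us enumerate $N(F(x))$.

Conversely, let a machine K-compute $F$ and let $p$ be a program for $x$. The program that converts $p$ to a K-name, runs the machine on it and prints the resulting Type-2 name is a program for $F(x)$.
\end{proof}

\subsection{Hierarchies}

A subset of $\X$ is \defin{$n$-c.e.}\ if, for some effectively open sets $\U^0\supseteq\dots\supseteq\U^{n-1}$, it consists of the points lying in an odd number of them. It is $\Sigma^0_2$ if it is an effective union of differences of effectively open sets. On the discrete space of programs these are the usual notions.

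Let $\Gamma$ be one of these classes. A set $A\subseteq X_c$ is \defin{Markov-$\Gamma$} if a set of programs in $\Gamma$ describes it. It is \defin{K-$\Gamma$} if there are sets $\A_k\subseteq\X$, in $\Gamma$ uniformly in $k$, such that $x\in A\iff x\in\A_k$ whenever $K(x)\leq k$.

Every K-$\Gamma$ set is Markov-$\Gamma$. Indeed, for a program $p$ for $x$, the condition $x\in\bigcup_{i\in W}\B_i$ is equivalent to the c.e.\ condition $\out(p)\cap W\neq\emptyset$. Make this substitution in the expression for $\A_{|p|}$; in the $n$-c.e.\ case, intersect each resulting set with the preceding ones to keep them nested. So only one direction of each theorem below needs proof.

For $n$-c.e.\ sets we keep the self-referential programs of \cite[Theorem 3.3]{HR}. The simplification is to replace their inductive construction of open sets by a single maximum, which makes the verification, omitted there, a few lines long. We use the Recursion Theorem \cite{Rogers87} in this form: given a total computable map $h$ from programs to programs, one can compute a program $e$ with $\out(e)=\out(h(e))$.

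\begin{theorem}\label{thm_nce}
A set $A\subseteq X_c$ is Markov-$n$-c.e.\ if and only if it is K-$n$-c.e.
\end{theorem}

\begin{proof}
Let $I_0\supseteq\dots\supseteq I_{n-1}\supseteq I_n=\emptyset$ be c.e., let $r(p)$ be the least $i$ with $p\notin I_i$, and suppose that $\{p:r(p)\text{ is odd}\}$ describes $A$. Fix $k$ and let $L$ be the set of programs of length at most $k$.

For $\sigma=(b_0,\dots,b_n)\in L^{n+1}$, let $h_\sigma(e)$ be the program that works in phases $0,1,\dots$ as follows: in phase $i$ it runs $b_i$, and it moves to the next phase when, and only when, it finds $e$ in $I_i$. Compute $e_\sigma$ with $\out(e_\sigma)=\out(h_\sigma(e_\sigma))$. By the phases of $e_\sigma$ we mean those of $h_\sigma(e_\sigma)$, so the last one is phase $r(e_\sigma)$.

For $\tau\in L^i$ with $0\leq i\leq n$, let $\V_\tau$ be the set of points $x$ such that, for all $\sigma$ extending $\tau$, the program $e_\sigma$ reaches phase $i$ and prints only elements of $N(x)$ in earlier phases. This involves finitely many finite runs, so $\V_\tau$ is effectively open, uniformly in $k$ and $\tau$. It equals $\X$ when $\tau$ is empty. Put
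\[
R(x)=\max\{|\tau|:x\in\V_\tau\}.
\]
The sets $\{R>j\}=\bigcup_{|\tau|>j}\V_\tau$, for $j<n$, are nested and effectively open, so $\A_k=\{x:R(x)\text{ is odd}\}$ is $n$-c.e., uniformly in $k$. It remains to show that if $K(x)\leq k$, then $R(x)=r(e)$ for some program $e$ for $x$.

Take $\tau$ of length $i=R(x)$ with $x\in\V_\tau$, and a program $a\in L$ for $x$. For every $\sigma$ extending $\tau a$, the program $e_\sigma$ reaches phase $i$ and prints only elements of $N(x)$ in phases $0,\dots,i$. If all these programs reached phase $i+1$, we would have $i<n$ and $x\in\V_{\tau a}$, contradicting maximality. So one of them stays in phase $i$, running $a$. It is a program for $x$, and $r(e_\sigma)=i$.
\end{proof}

The next proof follows the idea of \cite[Theorem 3.4]{HR}. We compare $\out(b)$ with $N(x)$ directly, so we never need to ask whether $b$ is a program for some point. This removes the hypothesis on the space.

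\begin{theorem}
A set $A\subseteq X_c$ is Markov-$\Sigma^0_2$ if and only if it is K-$\Sigma^0_2$.
\end{theorem}

\begin{proof}
Let $P=\{b:\exists s\ b\notin Q_s\}$ describe $A$, with the $Q_s$ uniformly c.e. If $K(x)\leq k$, then
\[
x\in A\iff\text{for every $b$ with $|b|\leq k$,}\quad b\in P\ \text{ or }\ \out(b)\neq N(x).
\]
For a c.e.\ condition $C$, let $[C]$ be $\X$ if $C$ holds and $\emptyset$ otherwise. This set is effectively open, uniformly in $C$. The right-hand side defines the set
\[
\A_k=\bigcap_{|b|\leq k}\Big(\bigcup_s\big(\X\setminus[b\in Q_s]\big)\ \cup\ \bigcup_i\big(\B_i\mathbin{\triangle}[i\in\out(b)]\big)\Big).
\]
It is $\Sigma^0_2$ uniformly in $k$, because a finite intersection of differences of effectively open sets is again such a difference.
\end{proof}

\section{Relativization}\label{sec_oracle}

The only noncomputability fact used in Theorem \ref{thm_main} is that divergence is not c.e., and it is exactly what is needed. Give the semideciding machines an oracle $Z$, leaving programs and names unchanged. The counterexample below is \cite[Remark 5.1]{HR}, and we believe the positive half to be in the published versions of that paper.

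\begin{proposition}
Markov-semidecidability and K-semidecidability relative to $Z$ coincide on all effective topological spaces if and only if $Z$ does not compute $\emptyset'$.
\end{proposition}

\begin{proof}
If $Z$ does not compute $\emptyset'$, then divergence is not c.e.\ in $Z$, and the proof of Theorem \ref{thm_main} applies unchanged to sets $I$ that are c.e.\ in $Z$.

Suppose $Z$ computes $\emptyset'$. Take $\X=\{\bot,\top\}$, with $\B_0=\X$ and $\B_i=\{\top\}$ for $i\geq1$. With $Z$ one can decide whether a program ever prints a nonzero number, so $\{\bot\}$ is Markov-semidecidable relative to $Z$. Now let $k$ bound both $K(\bot)$ and $K(\top)$. A machine that halts on the K-name $(k,0^\omega)$ of $\bot$ also halts, for large $m$, on the K-name $(k,0^m123\cdots)$ of $\top$. So $\{\bot\}$ is not K-semidecidable relative to $Z$.
\end{proof}

\section{Future work}\label{sec_future}

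\begin{itemize}
\item Theorem \ref{thm_nce} still uses self-reference. Is there a formula like \eqref{test} for $n$-c.e.\ sets, in which the programs submitted do not depend on the sets $I_i$?
\item Hoyrup and Rojas ask about level $\omega$ of the difference hierarchy. The proof of Theorem \ref{thm_nce} does not reach it, because the number of phases is fixed before the programs $e_\sigma$ are built.
\end{itemize}

\end{document}
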